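\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nv}[1]{\|#1\|_{L^1_{2,v}}}

\begin{document}

\title[A short proof for the BGK model near vacuum]{A short proof of well-posedness near vacuum for the Boltzmann-BGK model with nontrivial collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and Yun recently proved that the Boltzmann-BGK model in $\R^3$ with collision frequency $\rho^\alpha T^\beta$ has a unique global mild solution for small, polynomially decaying data. We give a short, self-contained proof for the same data and the whole range of exponents. Inside the relaxation operator, we truncate the unknown between zero and a barrier carried by free transport. The truncated equation is globally Lipschitz in a weighted $L^1$ space, and an integration along characteristics shows that the truncation is never active. Two estimates in the velocity variable support this argument. The first bounds the Maxwellian for all the weights at once, by an average over a ball of thermal radius. The second reduces the Lipschitz constant of the relaxation operator to one scalar quantity, which is controlled by evaluating the first estimate at a single velocity.
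\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the model of Bhatnagar, Gross, and Krook \cite{BGK}, collisions in a rarefied gas are described as a relaxation toward local equilibrium. The Cauchy problem for the distribution function $f(t,x,v)\geq0$, with $t\geq 0$ and $x,v\in\R^3$, is
\begin{equation}\label{BGK}
\partial_t f+v\cdot\nabla_x f=Q(f):=\nu(f)(\M(f)-f),\qquad f(0)=f_0.
\end{equation}
The density, bulk velocity, and temperature of $f$ are determined by
\begin{equation}\label{fields}
\rho=\int_{\R^3}f\,dv,\qquad \rho U=\int_{\R^3}vf\,dv,\qquad 3\rho T=\int_{\R^3}|v-U|^2f\,dv,
\end{equation}
and the local Maxwellian and the collision frequency are
\[
\M(f)=\frac{\rho}{(2\pi T)^{3/2}}\exp\left(-\frac{|v-U|^2}{2T}\right),\qquad \nu(f)=\rho^\alpha T^\beta .
\]
Note that $T>0$ wherever $\rho>0$. Where $\rho=0$, we set $\M(f)=0$ and $\nu(f)=0$. Since $f$ and $\M(f)$ have the same fields \eqref{fields},
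\begin{equation}\label{cancel}
\int_{\R^3}(1,v,|v|^2)\,Q(f)\,dv=0.
\end{equation}
Park and Yun \cite{PY} solved \eqref{BGK} globally in time near vacuum. Our purpose is to give a simpler proof of their theorem.

\subsection{Main result}
We use the following notation.
\begin{itemize}
\item $C$ is an absolute constant, and $C_{a,b,\dots}$ depends only on its subscripts. Both may change from line to line, and both are taken to be at least $1$.
\item We write $\jb{y}=(1+|y|^2)^{1/2}$ and
\[
w_k(v)=\jb{v}^k,\qquad W_k(t,x,v)=(1+|x-vt|^2+|v|^2)^{k/2}.
\]
\item The weighted $L^\infty$ norms are
\[
\|f(t)\|_{w_k}=\|w_kf(t)\|_{L^\infty(\R^6)},\qquad \|f(t)\|_{W_k}=\|W_k(t)f(t)\|_{L^\infty(\R^6)}.
\]
\item The spaces $L^1_{2,v}$ and $L^1_2$ of real functions of $v$ and of $(x,v)$ have the norms
\[
\nv{g}=\int_{\R^3}\jb{v}^2|g|\,dv,\qquad \|g\|_{L^1_2}=\int_{\R^6}\jb{v}^2|g|\,dxdv.
\]
\end{itemize}

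\begin{definition}\label{def:mild}
A nonnegative $f\in C([0,\infty);L^1_2)$ is a mild solution of \eqref{BGK} if, for almost every $(t,x,v)$,
\[
f(t,x,v)=f_0(x-vt,v)+\int_0^tQ(f)(s,x-v(t-s),v)\,ds.
\]
\end{definition}

Throughout the paper, the exponents satisfy the conditions of \cite{PY}:
\begin{equation}\label{exponents}
\begin{gathered}
\frac13<\alpha\leq1,\qquad 0\leq\beta\leq1,\qquad 3\alpha+2\beta\geq2,\\
q>\max\left(3+\frac{2(1+\beta)}{\alpha},\,3+\frac{6\beta}{3\alpha-1}\right),\\
r\in\left(3,\,3\alpha+2-\frac{3(3\alpha+2\beta-1)}{q}\right)\cup(5,\infty).
\end{gathered}
\end{equation}
In particular $q>5$, and the first interval for $r$ is contained in $(3,5)$.

\begin{theorem}\label{thm:main}
Assume \eqref{exponents}. There is $\varepsilon_0=\varepsilon_0(\alpha,\beta,q,r)>0$ with the following property. Let $0<\varepsilon\leq\varepsilon_0$, and let $0\leq f_0\in L^1_2$ satisfy
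\[
\|f_0\|_{w_q}\leq\varepsilon^2,\qquad \|f_0\|_{W_r}\leq\varepsilon^2.
\]
Then \eqref{BGK} has a mild solution $f$ such that, for all $t\geq0$,
\begin{itemize}
\item $f(t)\geq0$;
\item $\|f(t)\|_{w_q}\leq\varepsilon$ and $\|f(t)\|_{W_r}\leq\varepsilon$;
\item $\nu(f)(t,x)\leq C_{r,q}\,\varepsilon^\alpha(1+t^2)^{-\frac{3\alpha}{2}+\frac{3\beta}{q-3}}$;
\item $\|f(t)\|_{L^1_2}=\|f_0\|_{L^1_2}$.
\end{itemize}
It is unique among the mild solutions whose $w_q$ norm is bounded on bounded time intervals.
\end{theorem}

This contains \cite[Theorem 1.2]{PY}. There, the last item is the bound $\|f(t)\|_{L^1_2}\leq2\|f_0\|_{L^1_2}$, and uniqueness is proved among the solutions having all four listed properties.

\subsection{Key challenges}
There are two obstacles. The operator $Q$ is superlinear, and $\rho$ and $T$ have no positive lower bounds. We use the two mechanisms that Park and Yun found to overcome them: the weight $W_r$ makes the gain term integrable in time, and the factor $\nu$ offsets the singularity of the derivative of $\M$. The proof is simplified in three places.

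\smallskip
\noindent$\bullet$ \textbf{One Maxwellian estimate for all weights.}
In \cite{PY}, the weight $w_q$ is treated by quoting \cite{PP}, the weight $W_r$ with $r>5$ by rescaling the quoted estimate, and $W_r$ with $r<5$ by a third argument with two cases. We obtain the inequality behind the third argument by a single integration, without cases. Because $w_q=W_q(0,0,\cdot)$, this inequality and a tail bound serve for all three weights. In particular, they reprove the Maxwellian estimate of \cite{PP} without a separate inequality for the bulk velocity.

\smallskip
\noindent$\bullet$ \textbf{One scalar bound for the Lipschitz constant.}
In \cite{PY}, the gain and loss terms are differentiated separately in the conserved variables, and the resulting terms are controlled through six moment inequalities. We take logarithmic derivatives and write them in the variable $z=(v-U)/\sqrt T$. All terms are then bounded by the same quantity $\nu\,(1+|U|^2+3T)^2/T$. The Maxwellian estimate at one velocity controls this quantity.

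\smallskip
\noindent$\bullet$ \textbf{Truncation in place of an approximation scheme.}
The solution in \cite{PY} is the limit of a semi-implicit iteration. This requires the propagation of four conditions, a Cauchy estimate, and a passage to the limit in the nonlinear terms. We instead solve a globally Lipschitz equation on the whole space $L^1_2$ and check that its solution satisfies $0\leq f\leq B$, where
\begin{equation}\label{barrier}
B(t,x,v)=\varepsilon\min\left\{\frac1{w_q(v)},\frac1{W_r(t,x,v)}\right\}.
\end{equation}

\smallskip
Beyond basic integration theory, the proof uses only the contraction principle and Gronwall's inequality.

\subsection{Literature review}
When $\nu$ is constant, global weak solutions are due to Perthame \cite{Perthame}. The weighted $L^\infty$ bound for $\M$, and its use in proving uniqueness, are due to Perthame and Pulvirenti \cite{PP}; Mischler \cite{Mischler} treated the whole space. For nonconstant $\nu$, see \cite{Yun,BKLY} for data close to equilibrium in norm or in relative entropy. Choi and Song \cite{CS} recently constructed large renormalized solutions in a slab for $\nu=\rho$.

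The closest work is \cite{PY}, which contains the only earlier proof of the near-vacuum theorem known to us. Besides the two mechanisms above, we take from it the identity \eqref{square}, the form of Lemma~\ref{lem:M}(2) and the use of Chebyshev's inequality for it, the interpolation \eqref{interp}, and the differentiation along a segment. The splitting that proves Lemma~\ref{lem:M}(3) comes from \cite{PP}. The formula for $\dot\M$ in Section~\ref{S3} is the familiar linearization of the Maxwellian in terms of the collision invariants, used near equilibrium in \cite{Yun}, for example.

Upper and lower barriers for the Boltzmann equation go back to Kaniel and Shinbrot \cite{KS}. Barriers carried by free transport were used near vacuum by Illner and Shinbrot \cite{IS}, and with polynomial decay in \cite{BT,Toscani}. Truncating a collision operator is also classical; see Arkeryd \cite{Arkeryd}. Truncating at the barriers themselves is the standard device of the method of sub- and supersolutions.

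\medskip
Section~\ref{S2} bounds $\nu$ and $\M$ for functions lying below the barrier. Section~\ref{S3} contains the Lipschitz estimate. Both sections concern functions of $v$ alone. The equation itself is solved in Section~\ref{S4}.

\section{A priori estimates}\label{S2}

In this section $(t,x)$ is a fixed parameter, and we write $W_k(v)$ for $W_k(t,x,v)$.

\begin{lemma}\label{lem:M}
Let $k>3$, and let $g\in L^1_{2,v}$ be nonzero with $0\leq W_kg\leq A$. Then its fields $\rho,U,T$ satisfy
\begin{align*}
&(1)\quad \rho\leq C_kA\jb{t}^{-3},\\
&(2)\quad W_k(v)\M(g)(v)\leq C_k\big(A+\jb{t}^k\rho T^{\frac{k-3}{2}}\big)\quad\text{for every }v\in\R^3,\\
&(3)\quad \jb{t}^k\rho T^{\frac{k-3}{2}}\leq C_kA\quad\text{if }k>5.
\end{align*}
\end{lemma}

\begin{proof}
With $a=tx/\jb{t}^2$, completing the square gives
\begin{equation}\label{square}
W_1(v)^2=1+\jb{t}^{-2}|x|^2+\jb{t}^2|v-a|^2.
\end{equation}

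\noindent$\bullet$ \textbf{Estimate (1).} By \eqref{square},
\[
\rho\leq A\int_{\R^3}\big(1+\jb{t}^2|v-a|^2\big)^{-k/2}dv\leq C_kA\jb{t}^{-3}.
\]

\noindent$\bullet$ \textbf{Estimate (2).} Fix $v=U+\sqrt Tz$, and let $u$ range over the ball $D=\{|u-U|\leq2\sqrt T\}$. By \eqref{square}, $W_1$ is Lipschitz with constant $\jb{t}$. Hence $W_1(v)\leq W_1(u)+\jb{t}\sqrt T(2+|z|)$, and
\[
W_k(v)g(u)\leq2^k\big(A+\jb{t}^kT^{k/2}(2+|z|)^kg(u)\big).
\]
By Chebyshev's inequality, the mass of $g$ outside $D$ is at most $3\rho T/(4T)$, so $\int_Dg\,du\geq\rho/4$. Integrating over $u\in D$ therefore gives
\[
W_k(v)\rho\leq C_k\big(AT^{3/2}+\jb{t}^kT^{k/2}(2+|z|)^k\rho\big).
\]
Now multiply by $(2\pi T)^{-3/2}e^{-|z|^2/2}$ and use $(2+|z|)^ke^{-|z|^2/2}\leq C_k$.

\smallskip
\noindent$\bullet$ \textbf{Estimate (3).} The second moment of $g$ about a point is smallest when that point is $U$. Splitting at $|v-a|=\sqrt T$ and using \eqref{square}, we get
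\[
3\rho T\leq\int_{\R^3}|v-a|^2g\,dv\leq\rho T+\frac{A}{\jb{t}^{k}}\int_{|v-a|>\sqrt T}|v-a|^{2-k}dv
=\rho T+\frac{4\pi A\,T^{\frac{5-k}{2}}}{(k-5)\jb{t}^{k}}.
\]
Rearranging gives (3).
\end{proof}

Taking $(t,x)=(0,0)$ and $k=q>5$, we recover the classical bounds of \cite{PP}.

\begin{corollary}\label{cor:PP}
If $g$ is nonzero and $0\leq w_qg\leq A$, then $\rho T^{\frac{q-3}{2}}\leq C_qA$, and $w_q\M(g)\leq C_qA$ everywhere.
\end{corollary}

We next introduce a decay rate for $\nu$ and a growth rate for $\M$:
\[
\kappa=3\alpha-\frac{6\beta}{q-3},\qquad
\lambda=\begin{cases}0,&r>5,\\[2pt] \dfrac{q(r-3)}{q-3},&r<5.\end{cases}
\]
The conditions \eqref{exponents} imply
\begin{equation}\label{integrable}
\kappa-\lambda>1.
\end{equation}
For $r>5$, this is the condition $q>3+6\beta/(3\alpha-1)$. For $r<5$, it is the upper bound on $r$, because $(q-3)(\kappa-\lambda-1)=q(3\alpha+2-r)-3(3\alpha+2\beta-1)$.

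\begin{proposition}\label{prop:gain}
If $0\leq g\leq B(t,x,\cdot)$, then
\[
\nu(g)\leq C_{r,q}\,\varepsilon^\alpha\jb{t}^{-\kappa},\qquad \M(g)\leq C_{r,q}\jb{t}^{\lambda}B(t,x,\cdot).
\]
\end{proposition}

\begin{proof}
We may assume that $g$ is nonzero. For $0\leq m\leq q-3$, Lemma~\ref{lem:M}(1) with $k=r$ and Corollary~\ref{cor:PP} give
\begin{equation}\label{interp}
\rho T^{\frac m2}=\rho^{1-\frac{m}{q-3}}\big(\rho T^{\frac{q-3}{2}}\big)^{\frac{m}{q-3}}\leq C_{r,q}\,\varepsilon\jb{t}^{-3+\frac{3m}{q-3}}.
\end{equation}
Taking $m=2\beta/\alpha$ and raising to the power $\alpha$ proves the bound on $\nu(g)$. Next,
\[
\jb{t}^r\rho T^{\frac{r-3}{2}}\leq C_{r,q}\,\varepsilon\jb{t}^\lambda,
\]
by Lemma~\ref{lem:M}(3) if $r>5$, and by \eqref{interp} with $m=r-3$ if $r<5$. Thus Lemma~\ref{lem:M}(2) gives $W_r\M(g)\leq C_{r,q}\varepsilon\jb{t}^\lambda$. Since also $w_q\M(g)\leq C_q\varepsilon$ and $\lambda\geq0$, the bound on $\M(g)$ follows from \eqref{barrier}.
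\end{proof}

\section{Lipschitz property of the relaxation operator}\label{S3}

\begin{proposition}\label{prop:Lip}
Let $g_0,g_1$ be functions of $v$ with $0\leq w_qg_i\leq A$. Then
\[
\nv{Q(g_1)-Q(g_0)}\leq C_qA^\alpha\nv{g_1-g_0}.
\]
\end{proposition}

\begin{proof}
Assume that $\phi=g_1-g_0$ is nonzero, and put $h=g_0+\theta\phi$. For $0<\theta<1$, the function $h$ is nonzero and $0\leq w_qh\leq A$. Let $\rho,U,T,\nu,\M$ be the quantities associated with $h$. They are smooth in $\theta\in(0,1)$, and we denote $\partial_\theta$ by a dot. For each $v$, the function $Q(h)(v)$ is also continuous at $\theta=0,1$. If $g_0$ or $g_1$ vanishes, this follows from $Q(cg)=c^{1+\alpha}Q(g)$ for $c\geq0$. It is therefore enough to prove
\[
\nv{\partial_\theta Q(h)}\leq C_qA^\alpha\nv{\phi},\qquad 0<\theta<1.
\]

\noindent$\bullet$ \textbf{Reduction to a scalar quantity.} Set
\[
z=\frac{v-U}{\sqrt T},\qquad E=1+|U|^2+3T.
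\]
Then $\nv{h}=\rho E$ and $E\geq\max(1,T)$. The Cauchy--Schwarz inequality gives $|v-U|\leq\jb{U}\jb{v}$ and $|v|^2\leq(|U|^2+T)\jb{z}^2$, so
\begin{equation}\label{vz}
\jb{z}^2\leq\frac ET\jb{v}^2,\qquad \jb{v}^2\leq E\jb{z}^2.
\end{equation}
Differentiating \eqref{fields} and using $\int(v-U)h\,dv=0$, we find
\[
\left(\frac{\dot\rho}{\rho},\frac{\dot U}{\sqrt T},\frac{\dot T}{T}\right)=\frac1\rho\int_{\R^3}\left(1,z,\frac{|z|^2}{3}-1\right)\phi\,dv.
\]
By \eqref{vz}, each of the three entries has modulus at most $\delta:=\frac{E}{\rho T}\nv{\phi}$. The identities
\[
\frac{\dot\nu}{\nu}=\alpha\frac{\dot\rho}{\rho}+\beta\frac{\dot T}{T},\qquad
\frac{\dot\M}{\M}=\frac{\dot\rho}{\rho}+z\cdot\frac{\dot U}{\sqrt T}+\frac{|z|^2-3}{2}\,\frac{\dot T}{T}
\]
then show that
\[
|\partial_\theta Q(h)|=|\dot\nu(\M-h)+\nu(\dot\M-\phi)|\leq C\nu\delta\big(\jb{z}^2\M+h\big)+\nu|\phi|.
\]
Since $\M\,dv=\rho(2\pi)^{-3/2}e^{-|z|^2/2}dz$, the second inequality in \eqref{vz} gives $\nv{\jb{z}^2\M}\leq C\rho E$. Using also $E^2\geq T$, we obtain
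\begin{equation}\label{scalar}
\nv{\partial_\theta Q(h)}\leq C\nu\delta\rho E+\nu\nv{\phi}\leq C\,\frac{\nu E^2}{T}\nv{\phi}.
\end{equation}

\noindent$\bullet$ \textbf{Bound for the scalar quantity.} Choose a unit vector $n$ orthogonal to $U$. At $v=U+\sqrt{3T}\,n$ we have $\jb{v}^2=E$ and $|z|^2=3$. At this velocity, the inequality $w_q\M\leq C_qA$ of Corollary~\ref{cor:PP} gives
\[
\rho\leq C_qA\,T^{3/2}E^{-q/2}.
\]
Consequently,
\[
\frac{\nu E^2}{T}\leq C_qA^\alpha\,T^{\frac{3\alpha+2\beta-2}{2}}E^{2-\frac{\alpha q}{2}}
\leq C_qA^\alpha E^{1+\beta-\frac{\alpha(q-3)}{2}}\leq C_qA^\alpha.
\]
The second step uses $T\leq E$ and $3\alpha+2\beta\geq2$. The third uses $E\geq1$ and $\alpha(q-3)>2(1+\beta)$. Together with \eqref{scalar}, this proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S4}

\noindent$\bullet$ \textbf{The truncated equation.}
Free transport $(S_tg)(x,v)=g(x-vt,v)$ is a strongly continuous group of isometries of $L^1_2$. For $g\in L^1_2$ of arbitrary sign, define
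\[
P_tg=\min\{\max\{g,0\},B(t)\}.
\]
Then $P_t0=0$ and $|P_tg-P_th|\leq|g-h|$. By dominated convergence, $t\mapsto P_tg$ is continuous in $L^1_2$. We apply Proposition~\ref{prop:Lip} with $A=\varepsilon$ and integrate in $x$. Since $Q(0)=0$, this shows that $(t,g)\mapsto Q(P_tg)$ is a continuous map from $[0,\infty)\times L^1_2$ to $L^1_2$, and that it is Lipschitz in $g$ with constant $L=C_q\varepsilon^\alpha$. The right-hand side of
\begin{equation}\label{truncated}
f(t)=S_tf_0+\int_0^tS_{t-s}Q(P_sf(s))\,ds
\end{equation}
is thus a contraction, with constant $1/2$, on the Banach space of those $f\in C([0,\infty);L^1_2)$ for which the norm $\sup_te^{-2Lt}\|f(t)\|_{L^1_2}$ is finite. Let $f$ be its fixed point, and put $\bar f(t)=P_tf(t)$.

\smallskip
\noindent$\bullet$ \textbf{The truncation is inactive.}
Write $g^\#(t,x,v)=g(t,x+vt,v)$. By \eqref{truncated} and Fubini's theorem, $f$ has a representative such that, for almost every $(x,v)$,
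\begin{equation}\label{char}
f^\#(t,x,v)=f_0(x,v)+\int_0^tQ(\bar f)^\#(s,x,v)\,ds\qquad\text{for all }t\geq0,
\end{equation}
with a locally integrable integrand. The barrier satisfies $B^\#(t)=B(0)$, and the smallness assumption says that $f_0\leq\varepsilon B(0)$. Since $0\leq\bar f\leq B$, Proposition~\ref{prop:gain} gives
\[
Q(\bar f)\leq\nu(\bar f)\M(\bar f)\leq C_{r,q}\,\varepsilon^\alpha\jb{t}^{\lambda-\kappa}B.
\]
Hence
\[
f^\#(t)\leq\left(\varepsilon+C_{r,q}\,\varepsilon^\alpha\int_0^\infty\jb{s}^{\lambda-\kappa}ds\right)B(0).
\]
The integral is finite by \eqref{integrable}. We choose $\varepsilon_0=\varepsilon_0(\alpha,\beta,q,r)$ so that the factor in parentheses is at most $1$ for $\varepsilon\leq\varepsilon_0$. Then $f\leq B$.

Wherever $f<0$, we have $\bar f=0$, and so $Q(\bar f)=\nu(\bar f)\M(\bar f)\geq0$. By \eqref{char}, the continuous function $t\mapsto f^\#(t,x,v)$ is nondecreasing on every interval on which it is negative. It starts from $f_0(x,v)\geq0$, so it never becomes negative.

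We conclude that $f(t)=\bar f(t)$ in $L^1_2$ for every $t$. By \eqref{char}, $f$ is a mild solution of \eqref{BGK}.

\smallskip
\noindent$\bullet$ \textbf{The four properties.}
The representative $\bar f$ satisfies $0\leq\bar f\leq B$ at every point, which gives the first two properties. The third is the bound on $\nu$ in Proposition~\ref{prop:gain}. For the fourth, integrate \eqref{truncated} against $\jb{v}^2dxdv$, and use \eqref{cancel} and $f\geq0$.

\smallskip
\noindent$\bullet$ \textbf{Uniqueness.}
Let $g$ be another mild solution with datum $f_0$ in the stated class. Fix $t_*>0$, and let $A$ bound the $w_q$ norms of $f$ and $g$ on $[0,t_*]$. By Proposition~\ref{prop:Lip}, $Q(g)$ belongs to $C([0,t_*];L^1_2)$, so the formula in Definition~\ref{def:mild} holds in $L^1_2$ for every $t\leq t_*$. The same proposition yields
\[
\|f(t)-g(t)\|_{L^1_2}\leq C_qA^\alpha\int_0^t\|f(s)-g(s)\|_{L^1_2}\,ds,\qquad 0\leq t\leq t_*.
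\]
By Gronwall's inequality, $f=g$ on $[0,t_*]$. Since $t_*$ is arbitrary, the theorem is proved. \qed

\end{document}
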